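\documentclass[fleqn,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathfrak{N}}

\title{Interval non-edge-colorable bipartite graphs\\ of maximum degree nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge-coloring by integers is an interval coloring if the colors at
each vertex are consecutive. Petrosyan and Khachatrian found a simple bipartite
graph of maximum degree $11$ with no interval coloring and asked whether there
is one of maximum degree at most $10$. We show that there is. For every
$\Delta\geq 9$ we construct such a graph with maximum degree $\Delta$ and
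$2\Delta+3$ vertices, as well as examples of arbitrarily large girth. The proof
counts colors modulo $\Delta$. The same count gives a $(6,15)$-biregular
multigraph with no interval coloring, so the conjecture that biregular
bipartite graphs are interval colorable fails when multiple edges are allowed.
We also prove that reduction modulo $\Delta$ yields no example with
$\Delta\leq 6$, which settles two cases of a problem of Asratian, Casselgren
and Petrosyan on cyclic interval colorings. The interval coloring problem for
$4\leq\Delta\leq 8$ remains open.
\end{abstract}

\section{Introduction}

Throughout, a \emph{graph} is finite and simple, while a \emph{multigraph} may
have parallel edges but has no loops. We write $d(v)$ for the degree of a
vertex $v$, $\Delta(G)$ for the maximum degree of $G$, and $\mu(uv)$ for the
number of edges between $u$ and $v$. A bipartite multigraph is
\emph{$(a,b)$-biregular} if the degrees in one part all equal $a$ and those in
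the other part all equal $b$. For other terminology see \cite{West}.

Given a proper edge-coloring $\alpha$, let $S(v,\alpha)$ be the set of colors
on the edges at $v$. If the colors are integers and every $S(v,\alpha)$
consists of consecutive integers, then $\alpha$ is an \emph{interval coloring}.
The class of multigraphs having such a coloring is denoted by $\N$.

An \emph{arc} of $\Z_k$ is a set $\{c,c+1,\ldots,c+d-1\}$ with $0\leq d\leq k$.
The complement of an arc is again an arc. A \emph{cyclic $k$-coloring} is a
proper edge-coloring with colors from $\Z_k$ in which every $S(v,\alpha)$ is an
arc; some colors may be unused. These are the cyclic interval colorings of
de Werra and Solot \cite{WS}.

Interval colorings go back to Asratian and Kamalian \cite{AK}. Regular
bipartite multigraphs belong to $\N$ by K\H{o}nig's edge-coloring theorem.
Hansen \cite{Hansen} showed that so do bipartite graphs of maximum degree at
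most $3$, and a computer search by Khachatrian and Mamikonyan \cite{KM} showed
that so do bipartite graphs with at most $15$ vertices. The first published
bipartite graph outside $\N$, due to Sevast'janov \cite{Sev}, has maximum degree
$21$. An example of Erd\H{o}s has maximum degree $13$, and Jensen and Toft
\cite{JT} asked about the values from $4$ to $12$. To our knowledge, the best
answer so far is the following result of Petrosyan and Khachatrian.

\begin{theorem}[\cite{PK}]\label{thm:PK}
For every $\Delta\geq 11$ there is a bipartite graph $G\notin\N$ with
$\Delta(G)=\Delta$. For every $\Delta\geq 9$ there is a bipartite multigraph
$G\notin\N$ with $\Delta(G)=\Delta$.
\end{theorem}

They left the following question open.

\begin{problem}[\cite{PK}]\label{prob:PK}
Does some bipartite graph with maximum degree between $4$ and $10$ lie outside
$\N$?
\end{problem}

A related conjecture says that all $(a,b)$-biregular graphs are interval
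colorable; see \cite{JT} and the recent account in \cite{CP}. Biregular graphs
are often studied with multiple edges allowed, for instance in
\cite{ACP,ACVW}. The conjecture is known for $a=2$ \cite{Hansen,HLT} and for
$(a,b)=(3,6)$ \cite{CT}. For cyclic colorings, Asratian, Casselgren and
Petrosyan \cite{ACP} proved that bipartite multigraphs of maximum degree $4$
have cyclic $4$-colorings. They asked whether a bipartite multigraph of maximum
degree between $5$ and $8$ can fail to have a cyclic interval coloring.

In Section~\ref{sec:graphs} we answer Problem~\ref{prob:PK} affirmatively by
lowering the bound for graphs in Theorem~\ref{thm:PK} from $11$ to $9$. In
Section~\ref{sec:bireg} we disprove the biregular conjecture for multigraphs.
Both results come from reducing the colors modulo the maximum degree. In
Section~\ref{sec:limits} we study how far this method can go. It gives nothing
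for $\Delta\leq 6$, and nothing for $\Delta\leq 8$ if, as in our construction
in Section~\ref{sec:split}, at most four vertices have degree less than
$\Delta$. We do not determine the least maximum degree of a bipartite graph
outside $\N$; it is now known to lie between $4$ and $9$.

\section{Interval non-edge-colorable bipartite graphs}\label{sec:graphs}

\subsection{Counting colors modulo $k$}

We use two elementary facts. The first is well known; see \cite{AK,Nad}.

\begin{lemma}\label{lem:mod}
If $G\in\N$ and $k\geq\Delta(G)$, then $G$ has a cyclic $k$-coloring.
\end{lemma}
\begin{proof}
Reduce the colors of an interval coloring modulo $k$. A set of at most $k$
consecutive integers is mapped injectively onto an arc.
\end{proof}

We say that a vertex $v$ \emph{sees} a color $c$ if $c\in S(v,\alpha)$. In a
cyclic $k$-coloring, a vertex of degree $k$ sees every color.

\begin{lemma}\label{lem:count}
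In a proper edge-coloring of a bipartite multigraph, each color is seen by the
same number of vertices in the two parts.
\end{lemma}
\begin{proof}
Both numbers equal the number of edges of that color.
\end{proof}

\subsection{Counterexamples by splitting a vertex}\label{sec:split}

Let $H$ be a $\Delta$-regular bipartite multigraph, let $u\in V(H)$, and
partition the edges at $u$ into three sets $E_1,E_2,E_3$. Define the multigraph
$H^{*}$ as follows: replace $u$ by three vertices $v_1,v_2,v_3$, where $v_i$
takes over the edges of $E_i$, and then add a new vertex $w$ and the edges
$wv_1,wv_2,wv_3$.

The multigraph $H^{*}$ is bipartite and has $|V(H)|+3$ vertices. It is simple
if $H$ is simple, and connected if $H$ is connected. When $H$ has only two
vertices, $H^{*}$ is the parachute multigraph $Par(|E_1|,|E_2|,|E_3|)$ of
Petrosyan and Khachatrian \cite{PK}, and our construction is modeled on theirs.
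The new point is that the obstruction survives modulo $\Delta$, where it does
not depend on $H$.

\begin{theorem}\label{thm:main}
If $|E_i|\geq 3$ for $i=1,2,3$, then $\Delta(H^{*})=\Delta$ and $H^{*}$ has no
cyclic $\Delta$-coloring. In particular, $H^{*}\notin\N$.
\end{theorem}
\begin{proof}
Let $(U,V)$ be a bipartition of $H$ with $u\in V$. Since $H$ is regular,
$|U|=|V|=n$ for some $n$. The parts of $H^{*}$ are
\[
U\cup\{w\}\qquad\text{and}\qquad (V\setminus\{u\})\cup\{v_1,v_2,v_3\}.
\]
We have $\Delta\geq 9$, $d(w)=3$ and $4\leq d(v_i)\leq\Delta-5$. All other
vertices have degree $\Delta$.

Assume that $\alpha$ is a cyclic $\Delta$-coloring of $H^{*}$. After adding a
constant to all colors, we have $S(w,\alpha)=\{1,2,3\}$.

Let $c\in\{0,4\}$. The vertex $w$ does not see $c$, so exactly $n$ vertices of
the first part see $c$. In the second part, all $n-1$ vertices of
$V\setminus\{u\}$ see $c$. By Lemma~\ref{lem:count}, exactly one of
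$v_1,v_2,v_3$ sees $c$. Hence at most two of $v_1,v_2,v_3$ see a color from
$\{0,4\}$.

On the other hand, each arc $S(v_i,\alpha)$ meets $\{1,2,3\}$, because $v_i$ is
adjacent to $w$. An arc that meets $\{1,2,3\}$ and avoids both $0$ and $4$ is
contained in $\{1,2,3\}$, whereas $|S(v_i,\alpha)|\geq 4$. So each of
$v_1,v_2,v_3$ sees $0$ or $4$. This contradiction proves the first assertion,
and the second follows from Lemma~\ref{lem:mod}.
\end{proof}

Taking $H=K_{\Delta,\Delta}$ we obtain the answer to Problem~\ref{prob:PK}.

\begin{corollary}\label{cor:main}
For every $\Delta\geq 9$ there is a connected bipartite graph $G\notin\N$ with
$\Delta(G)=\Delta$ and $|V(G)|=2\Delta+3$.
\end{corollary}

For $\Delta=9$ this graph has $21$ vertices and $84$ edges. Its parts are
$\{a_1,\ldots,a_9,w\}$ and $\{b_1,\ldots,b_8,v_1,v_2,v_3\}$, and its edge set is
\[
\{a_ib_j: 1\leq i\leq 9,\ 1\leq j\leq 8\}\ \cup\
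\{v_ia_{3i-2},\,v_ia_{3i-1},\,v_ia_{3i},\,v_iw: 1\leq i\leq 3\}.
\]

Short cycles play no role in the proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:girth}
For all $\Delta\geq 9$ and $\ell\geq 4$ there is a connected bipartite graph
$G\notin\N$ with $\Delta(G)=\Delta$ and girth at least $\ell$.
\end{corollary}
\begin{proof}
Erd\H{o}s and Sachs \cite{ES} proved that there is a $\Delta$-regular graph of
girth at least $\ell$. Let $H$ be a component of its bipartite double cover.
Then $H$ is $\Delta$-regular and bipartite, and has girth at least $\ell$. Form
$H^{*}$ with $|E_i|\geq 3$ for all $i$. If we discard from a cycle of $H^{*}$
its edges at $w$, if any, the remaining edges form a nonempty closed trail in
$H$. So $H^{*}$ has girth at least $\ell$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Counterexamples by replacing edges}

More generally, parallel edges can be removed from any example that works
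modulo $k$. We use the standard edge-coloring gadget, $K_{k,k}$ minus an edge.

\begin{proposition}\label{prop:transfer}
Let $k\geq 2$. If some bipartite multigraph $G$ with $\Delta(G)\leq k$ has no
cyclic $k$-coloring, then there is a bipartite graph $G'\notin\N$ with
$\Delta(G')=k$.
\end{proposition}
\begin{proof}
For each edge $xy$ of $G$, take a new copy of $K_{k,k}$, delete one of its
edges $x'y'$, and replace $xy$ by the edges $xy'$ and $x'y$. The result $G'$ is
a bipartite graph of maximum degree $k$.

Assume that $G'\in\N$. By Lemma~\ref{lem:mod}, $G'$ has a cyclic $k$-coloring
$\alpha$. Consider the copy belonging to $xy$, and let $c=\alpha(xy')$. Every
vertex of the copy sees $c$. The edges of color $c$ inside the copy cover
exactly $k-1$ vertices on the side of $y'$, and hence exactly $k-1$ on the side
of $x'$. The remaining vertex on that side sees $c$ on an edge leaving the
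copy, so $\alpha(x'y)=c$. Giving each edge $xy$ this common color yields a
cyclic $k$-coloring of $G$, which is impossible.
\end{proof}

\section{Interval non-edge-colorable biregular multigraphs}\label{sec:bireg}

Let $m,g,p$ be positive integers with $(m+1)p\leq mg$; in particular, $p<g$.
Choose integers $q_1,\ldots,q_m$ between $0$ and $g$ with sum $mg-(m+1)p$.
Define a bipartite multigraph $B(m,g,p)$ with parts $\{u,w\}$ and
$X=\{x_1,\ldots,x_{m+1},y_1,\ldots,y_m\}$ by
\[
\mu(ux_i)=g+p,\qquad \mu(wx_i)=g-p,\qquad
\mu(uy_j)=q_j,\qquad \mu(wy_j)=2g-q_j .
\]
This multigraph is connected. Every vertex of $X$ has degree $2g$, and
$d(u)=d(w)=(2m+1)g$.

\begin{theorem}\label{thm:bireg}
If $2p>g$, then $B(m,g,p)\notin\N$.
\end{theorem}
\begin{proof}
Put $b=(2m+1)g$. By Lemma~\ref{lem:mod} it is enough to exclude a cyclic
$b$-coloring, so assume that $\alpha$ is one. Both $u$ and $w$ see every color.
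By Lemma~\ref{lem:count}, every color is seen by exactly two vertices of $X$.

For $c\in\Z_b$, let $n(c)$ be the number of vertices $z\in X$ with
$S(z,\alpha)=\{c,c+1,\ldots,c+2g-1\}$. Then $n(c)$ vertices of $X$ see $c$ but
not $c-1$, and $n(c-2g)$ vertices of $X$ see $c-1$ but not $c$. Therefore
$n(c)=n(c-2g)$ for all $c$. Since $\gcd(2g,b)=g$, the function $n$ is constant
on each coset of the subgroup $g\Z_b$. Each coset has $2m+1$ elements, and
$\sum_c n(c)=|X|=2m+1$. So $n$ equals $1$ on one coset and $0$ elsewhere. After
adding a constant to all colors, the vertices of $X$ correspond bijectively to
the arcs
\[
A_j=\{jg,\,jg+1,\ldots,jg+2g-1\},\qquad j\in\Z_{2m+1}.
\]

Any $m+1$ elements of $\Z_{2m+1}$ include two consecutive ones. Hence two of
the vertices $x_1,\ldots,x_{m+1}$ have arcs $A_j$ and $A_{j+1}$ for some $j$.
Together these two vertices see only $3g$ colors. But they are joined to $u$ by
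$2(g+p)>3g$ edges, and these edges have distinct colors, a contradiction.
\end{proof}

The choice $g=3$, $p=2$ gives the following.

\begin{corollary}\label{cor:bireg}
For every $m\geq 2$ there is a connected $(6,6m+3)$-biregular multigraph with
$2m+3$ vertices that has no interval coloring.
\end{corollary}

For $m=2$ we get the $(6,15)$-biregular multigraph on seven vertices with
multiplicity matrix
\[
\begin{pmatrix}5&5&5&0&0\\ 1&1&1&6&6\end{pmatrix}.
\]
The replacement in Proposition~\ref{prop:transfer} destroys biregularity, so
this does not settle the conjecture for simple graphs.

\section{Cyclic colorings with few colors}\label{sec:limits}

In view of Proposition~\ref{prop:transfer}, one could improve
Corollary~\ref{cor:main} by finding, for some $k\leq 8$, a bipartite multigraph
of maximum degree at most $k$ with no cyclic $k$-coloring. In this section we
show that such a multigraph needs at least five vertices of degree less than
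$k$, and that $k$ must be $7$ or $8$.

\subsection{Four vertices of small degree}

The multigraphs in Theorem~\ref{thm:main} have exactly four vertices of degree
less than $\Delta$, so the bound $8$ in the next theorem is sharp.

\begin{theorem}\label{thm:four}
Let $k\leq 8$, and let $G$ be a bipartite multigraph with $\Delta(G)\leq k$. If
at most four vertices of $G$ have degree less than $k$, then $G$ has a cyclic
$k$-coloring.
\end{theorem}
\begin{proof}
By adding isolated vertices we may assume that the set $D$ of vertices of
degree less than $k$ has exactly four elements $a,b,c,d$. Let $(U,V)$ be a
bipartition of $G$, and take a proper edge-coloring with $k$ colors, which
exists by K\H{o}nig's theorem. The \emph{type} $T(i)$ of a color $i$ is the set
consisting of the vertices of $D\cap V$ that see $i$ and the vertices of
$D\cap U$ that do not see $i$. By Lemma~\ref{lem:count}, in every proper
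edge-coloring with $k$ colors all types have the same size
$m=|U|-|V\setminus D|$.

Since complements of arcs are arcs, it suffices to find such a coloring and a
cyclic order of its colors in which, for each $z\in D$, the colors $i$ with
$z\in T(i)$ are consecutive. We will always place the colors of one type
together, as a block. If $m\neq 2$, then any order of the blocks works. So let
$m=2$.

The six possible types fall into three \emph{classes}: $\{ab,cd\}$, $\{ac,bd\}$
and $\{ad,bc\}$. Call two colors with complementary types a \emph{couple}, and
fix a maximal family of disjoint couples. Call the other colors \emph{single}.
Within each class, all single colors have the same type.

Let $\{i,j\}$ be a couple. Each vertex of $D$ sees exactly one of $i$ and $j$,
and all other vertices see both. So the edges colored $i$ or $j$ form two
paths, whose ends are the four vertices of $D$, and possibly some cycles.
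Interchange $i$ and $j$ on one of the paths. The set $T(i)$ changes in exactly
two vertices and still has size $2$, and $T(j)$ is still its complement. Thus
the couple moves to another class, while no other color is affected. Hence each
couple can be placed in at least two of the three classes, independently of the
other couples.

Case 1: some class, say $\{ab,cd\}$, contains no single color.

Move all couples out of this class. Then the cyclic order of blocks
$ac,\,ad,\,bd,\,bc$ has the required property.

Case 2: every class contains a single color.

Since $k\leq 8$, there are at most two couples, so all couples can be placed in
one class. Each of the other two classes then contains only one type that
occurs, and these two types share a vertex. After renaming the vertices of $D$,
the two types are $ac$ and $ad$, and the class of the couples is $\{ab,cd\}$.
Now the cyclic order of blocks $ab,\,ac,\,cd,\,ad$ has the required property.
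\end{proof}

\subsection{Maximum degree at most six}

We need a familiar fact about alternating colorings, and the $5$-regular case
of a theorem of Hanson, Loten and Toft (see also \cite{KRTWZ}).

\begin{lemma}\label{lem:pairs}
Suppose that at each vertex of a bipartite multigraph $G$ some disjoint pairs
of incident edges are chosen. Then there is a map $\gamma:E(G)\to\{0,1\}$ that
takes different values on the two edges of each pair.
\end{lemma}
\begin{proof}
Regard the pairs as the edges of an auxiliary multigraph with vertex set
$E(G)$. The pairs chosen in one part of $G$ form a matching, and so do those
chosen in the other part. A union of two matchings is bipartite.
\end{proof}

\begin{theorem}[\cite{HLT}]\label{thm:HLT}
Every $(2r+1)$-regular multigraph with at most $2r$ cut-edges has a $2$-factor.
\end{theorem}

For $k\leq 3$ every proper edge-coloring with colors from $\Z_k$ is cyclic, and
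the case $k=4$ is treated in \cite{ACP}. The next theorem was proved in
\cite{ACP} for multigraphs without vertices of degree $3$.

\begin{theorem}\label{thm:six}
Every bipartite multigraph $G$ with $\Delta(G)\leq 6$ has a cyclic
$6$-coloring.
\end{theorem}
\begin{proof}
Split each vertex $v$ with $d(v)>3$ into two vertices of degrees $3$ and
$d(v)-3$, and apply K\H{o}nig's theorem. This gives a map $\beta:E(G)\to\Z_3$
such that, at each vertex $v$, every value occurs $\lfloor d(v)/3\rfloor$ or
$\lceil d(v)/3\rceil$ times.

At each vertex $v$, pair any two edges with the same value of $\beta$. If
$d(v)\in\{2,3,4\}$, then at least two edges at $v$ are still unpaired, and we
make two of them an \emph{extra pair}. Take $\gamma$ from
Lemma~\ref{lem:pairs}, and define $\alpha:E(G)\to\Z_6$ by
\[
\alpha(e)\equiv\beta(e)\pmod 3,\qquad \alpha(e)\equiv\gamma(e)\pmod 2 .
\]
Adjacent edges with equal values of $\beta$ are paired, so $\alpha$ is proper.

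If $d(v)\in\{0,1,5,6\}$, then $S(v,\alpha)$ is an arc because of its size.
Otherwise the two colors of the extra pair at $v$ differ both modulo $2$ and
modulo $3$, so they are $c$ and $c+1$ for some $c$. Every other color at $v$ is
congruent to $c+2$ modulo $3$, and therefore equals $c-1$ or $c+2$. Thus
$S(v,\alpha)$ is an arc.
\end{proof}

In the next proof, the doubling and padding of $G$ follow a device used in
\cite{ACP}.

\begin{theorem}\label{thm:five}
Every bipartite multigraph $G$ with $\Delta(G)\leq 5$ has a cyclic
$5$-coloring.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with the fewest edges and no isolated vertices.
Then $G$ is connected. Suppose that $e=xy$ is a cut-edge. Color $G-e$, and
shift the colors in each of its two components so that the arcs at $x$ and $y$
have the form $\{1,\ldots,d\}$ with $0\leq d\leq 4$. Giving $e$ the color $0$
completes a cyclic $5$-coloring. Hence $G$ has no cut-edge.

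Join each vertex of degree $3$ to a new vertex of its own by two parallel
edges. Take two copies of the result, and join each vertex of degree $4$ to its
twin. We obtain a bipartite multigraph $G'$ in which all degrees are $2$ or $5$
and there is at most one cut-edge. A cyclic $5$-coloring of $G'$ restricts to
one of $G$. Indeed, any four colors form an arc, and a vertex of degree $3$ in
$G$ gets the complement of the arc at its new neighbor. So it suffices to color
$G'$.

Replace each vertex $z$ of degree $2$ in $G'$ by two vertices joined by four
parallel edges, and attach one of the two edges at $z$ to each of them. The
resulting multigraph is $5$-regular and has at most one cut-edge, so it has a
$2$-factor by Theorem~\ref{thm:HLT}. A $2$-factor meets every edge cut in an
even number of edges, so it contains both or neither of the two edges that were
incident to $z$. Its edges in $G'$ therefore form a union $F$ of
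vertex-disjoint even cycles that covers all vertices of degree $5$.

Split $E(F)$ into two matchings $M_0$ and $M_1$. The bipartite multigraph
$G'-E(F)$ has maximum degree at most $3$, so by K\H{o}nig's theorem it has a
matching $M_2$ covering all its vertices of degree $3$. Put
\[
h(e)=\begin{cases}
0 & \text{if } e\in M_0,\\
1 & \text{if } e\in M_1\cup M_2,\\
2 & \text{otherwise.}
\end{cases}
\]
At a vertex of degree $5$ the values of $h$ are $0,1,1,2,2$. At a vertex of
degree $2$ they are $0,1$ or $1,2$ or $2,2$.

At every vertex, pair any two edges with the same value of $h$. Also pair the
two edges at each vertex of degree $2$ with values $1,2$. Take $\gamma$ from
Lemma~\ref{lem:pairs}, and define
\[
\alpha(e)=(-1)^{\gamma(e)+h(e)}\,h(e)\in\Z_5 .
\]
Paired edges with equal values of $h$ get opposite signs, and paired edges with
values $1,2$ get equal signs. So a vertex of degree $5$ sees all five colors,
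and a vertex of degree $2$ sees one of the arcs $\{0,1\}$, $\{-1,0\}$,
$\{1,2\}$, $\{-2,-1\}$, $\{2,-2\}=\{2,3\}$. Thus $\alpha$ is a cyclic
$5$-coloring of $G'$, contrary to the choice of $G$.
\end{proof}

Theorems~\ref{thm:six} and~\ref{thm:five} answer the question from \cite{ACP}
in the negative for maximum degrees $5$ and $6$. Together with
Theorem~\ref{thm:main} they give the following.

\begin{corollary}\label{cor:cyclic}
The statement ``every bipartite multigraph of maximum degree $k$ has a cyclic
$k$-coloring'' is true for $k\leq 6$. It is false for every $k\geq 9$, even for
simple graphs.
\end{corollary}

\section{Problems}

After Corollary~\ref{cor:main}, the open ranges for graphs and for multigraphs
coincide.

\begin{problem}\label{prob:left}
Is every bipartite graph, or even every bipartite multigraph, of maximum degree
at most $8$ interval colorable?
\end{problem}

By Proposition~\ref{prop:transfer}, a negative answer to the next question
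would give a negative answer to Problem~\ref{prob:left} for simple graphs.

\begin{problem}
Let $k\in\{7,8\}$. Does every bipartite multigraph of maximum degree $k$ have a
cyclic $k$-coloring?
\end{problem}

Finally, Theorem~\ref{thm:bireg} leaves the original case of the biregular
conjecture undecided.

\begin{problem}
Is every simple $(a,b)$-biregular graph interval colorable?
\end{problem}

\end{document}
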